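\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ep}{\varepsilon}
\newcommand{\bH}{\overline H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\argmin}{argmin}

\title[Stochastic homogenization of $L^\infty$ variational problems]{A short proof of stochastic homogenization\\ for $L^\infty$ variational problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Armstrong and Souganidis proved that absolute sub- and superminimizers of convex $L^\infty$ variational problems homogenize in stationary ergodic media. We prove this directly from the definition of an absolute subminimizer, using the Hahn--Banach theorem and the ordinary ergodic theorem. The proof needs no viscosity solutions, distance functions, characterization by comparison with cones, or subadditive ergodic theorem. It also covers Hamiltonians that are only level-set convex in the gradient and measurable in space.
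\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}
Let $(\Omega,\mathcal F,\Prob)$ be a probability space with an ergodic group $(\tau_y)_{y\in\R^n}$ of measure-preserving maps, jointly measurable in $(y,\omega)$. A stationary Hamiltonian has the form $H(p,y,\omega)=h(p,\tau_y\omega)$, with $h:\R^n\times\Omega\to\R$ measurable in $\omega$. We assume:
\begin{enumerate}
\item[(H1)] each $h(\cdot,\omega)$ is level-set convex, that is, has convex sublevel sets;
\item[(H2)] $\inf_\omega h(p,\omega)\to\infty$ as $|p|\to\infty$;
\item[(H3)] the functions $h(\cdot,\omega)$ are uniformly bounded and equicontinuous on each ball.
\end{enumerate}
We write $H^\ep(p,x)=H(p,x/\ep,\omega)$, suppressing $\omega$.

This contains the setting of \cite{AS}. There $H$ is convex in $p$, is coercive uniformly in $y$ for each $\omega$, and the functions $H(\cdot,\cdot,\omega)$ are uniformly bounded and equicontinuous on each $B_R\times\R^n$. Only joint measurability and (H2) need checking. Replace $\mathcal F$ by the $\sigma$-algebra generated by the variables $H(p,y,\cdot)$. The action is then jointly measurable, because $H(p,y,\tau_z\omega)=H(p,y+z,\omega)$ is continuous in $z$ and measurable in $\omega$. The random variables $\inf\{H(p,y,\omega):|p|>k,\ y\in\R^n\}$, $k\in\mathbb N$, are invariant, hence almost surely constant. So (H2) holds after an invariant null set is removed.

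Let $U\subseteq\R^n$ be open. We write $V\Subset U$ if $V$ is open with compact closure in $U$. A locally Lipschitz function $u$ on $U$ is an \emph{absolute subminimizer} for a Hamiltonian $G(p,x)$ if
\[
\esssup_{x\in V}G(Du,x)\le\esssup_{x\in V}G(Dv,x)
\]
whenever $V\Subset U$, $v$ is Lipschitz on $\overline V$, $v\le u$ in $V$, and $v=u$ on $\partial V$. \emph{Absolute superminimizers} are defined with $v\ge u$, and an \emph{absolute minimizer} is both.

\subsection{Results}
Throughout, $\ep\to0$ either through all positive values or along an arbitrary sequence, which may depend on $\omega$.

\begin{thm}\label{main}
Assume {\rm(H1)--(H3)}. There are a continuous, coercive, level-set convex function $\bH:\R^n\to\R$, which is convex if $H$ is convex in $p$, and an event $\Omega_0$ of probability one, with the following property. Let $\omega\in\Omega_0$, let $u^\ep$ be absolute subminimizers for $H^\ep$ in an open set $U$, and put $u^*(x)=\limsup_{\ep\to0}u^\ep(x)$. Suppose that
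\begin{equation}\label{bound}
\limsup_{\ep\to0}\max_K u^\ep<\infty\ \text{ for each compact }K\subset U,
\qquad u^*>-\infty\ \text{ in }U.
\end{equation}
Then $u^*$ is an absolute subminimizer for $\bH$ in $U$. The symmetric statement holds for absolute superminimizers and $\liminf_{\ep\to0}u^\ep$.
\end{thm}

Under the hypotheses of \cite{AS} this is the main theorem of that paper, \cite[Theorem~1]{AS}, with the same $\bH$ (Remark~\ref{same}). The finiteness condition \eqref{bound} is left implicit there. The statement is false without it (Remark~\ref{needed}).

We also recover the consequence for the Dirichlet problem, \cite[Theorem~2]{AS}, without assuming that $\partial U$ is smooth.

\begin{thm}\label{dir}
Let $U$ be bounded and open, $g\in C(\partial U)$ and $\omega\in\Omega_0$. Let $u^\ep\in C(\overline U)$ be absolute minimizers for $H^\ep$ in $U$ with $u^\ep=g$ on $\partial U$. Then $(u^\ep)$ is precompact in $C(\overline U)$, and each limit point as $\ep\to0$ is an absolute minimizer for $\bH$ with boundary values $g$. If $H$ is convex in $p$ and $\argmin\bH$ has empty interior, then there is only one such absolute minimizer, and $u^\ep$ converges to it uniformly on $\overline U$.
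\end{thm}

\subsection{Previous work}
The proof of Armstrong and Souganidis \cite{AS} has four parts.
\begin{enumerate}
\item[(i)] A comparison principle for the eikonal equation in exterior domains, together with Perron's method, produces distance functions for $H^\ep$.
\item[(ii)] These converge by the subadditive ergodic theorem.
\item[(iii)] The limit is identified using a discounted cell problem, following Lions and Souganidis \cite{LS2}, and perturbed test functions.
\item[(iv)] The conclusion follows from the theorem of Armstrong, Crandall, Julin and Smart that comparison with cones characterizes absolute subminimizers \cite[Theorem~4.8]{ACJS}.
\end{enumerate}
Armstrong and Souganidis later found a simpler way to homogenize Hamilton--Jacobi equations \cite{AS2}, valid for a class of level-set convex Hamiltonians. It can be used to shorten (iii), but it leaves (i), (ii) and (iv) in place. This combination is the simplest earlier route to Theorem~\ref{main} that I know of.

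In periodic media, the $\Gamma$-limit of the functionals was found by Briani, Garroni and Prinari \cite{BGP}; see \cite{DEZ} for the vectorial case. Champion and De Pascale \cite{CDP} proved a stability result for absolute minimizers under $\Gamma$-convergence, for Hamiltonians with $H(0,y)=0\le H(p,y)$. Their argument also goes through a characterization by comparison with distance functions.

\subsection{What is new}
The proof below uses none of (i)--(iv). Given a competitor $v$ for $u^*$, we approximate it by functions $v^\ep$ of almost the same energy. The function $\max(u^\ep,v^\ep)$ inherits this energy bound, and we pass to the limit in the bound. This verifies the definition of an absolute subminimizer directly. The passage to the limit needs one separation argument in $L^2(\Omega)$ and one integration by parts. The weaker hypotheses (H1)--(H3) cost nothing extra.

Apart from textbook real and functional analysis, the proof of Theorem~\ref{main} quotes only the ergodic theorem \eqref{erg}. In particular, it does not use the homogenization of Hamilton--Jacobi equations. The uniqueness in the last sentence of Theorem~\ref{dir} is a deterministic fact which we take, as \cite{AS} does, from \cite{ACJS}.

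The individual devices are classical. Formulas like \eqref{Hbar} appear in \cite{LS,KRV}, and the sublinearity of correctors is due to Kozlov \cite{K}. Duality between stationary gradients and divergence-free fields is standard for convex integral functionals \cite{JKO}. A related minimax argument was used for viscous Hamilton--Jacobi equations by Kosygina, Rezakhanlou and Varadhan \cite{KRV}. Our integration by parts is the easiest case of the div--curl lemma of Murat and Tartar \cite{M}. The patching in Lemma~\ref{patch}(a) is used in \cite[Section~6]{AS} with $v$ a distance function.

\subsection*{Conventions}
We write $a\vee b=\max(a,b)$. Inequalities involving gradients hold almost everywhere. Recall that two locally Lipschitz functions have the same gradient almost everywhere on the set where they agree. By (H2) and (H3), for each $\mu$ there is $L_\mu<\infty$, and for each pair $\mu<\nu$ there is $\eta>0$, such that for all $\omega$
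\begin{align}
h(q,\omega)\le\mu&\ \Longrightarrow\ |q|\le L_\mu,\label{coer}\\
h(q,\omega)\le\mu,\ \ |q'-q|\le\eta&\ \Longrightarrow\ h(q',\omega)\le\nu.\label{cont}
\end{align}

\section{Patching and a Lipschitz estimate}

In this section $\omega$ is arbitrary.

\begin{lem}\label{patch}
Let $W$ be bounded and open, and let $u\in C(\overline W)$ be an absolute subminimizer for $H^\ep$ in $W$.
\begin{enumerate}
\item[(a)] Let $v\in C(\overline W)$ be locally Lipschitz in $W$, with $H^\ep(Dv,x)\le\mu$ in $W$ and $u\le v$ on $\partial W$. Then $H^\ep(D(u\vee v),x)\le\mu$ in $W$.
\item[(b)] Let $x_0\notin W$, $a\in\R$ and $A\ge0$. If $u\le a+A|\cdot-x_0|$ on $\partial W$, then $u\le a+\Lambda|\cdot-x_0|$ on $\overline W$, where $\Lambda$ depends only on $A$ and $h$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For $\delta>0$ we have $V=\{u>v+\delta\}\Subset W$, and $v+\delta$ is a competitor for $u$ in $V$. Hence $H^\ep(Du,x)\le\mu$ in $V$. Letting $\delta\to0$ gives the claim on $\{u>v\}$. On the rest of $W$ we have $u\vee v=v$.

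(b) Apply (a) with $v=a+A|\cdot-x_0|$ and $\mu=\sup\{h(p,\omega):|p|\le A,\ \omega\in\Omega\}$. By \eqref{coer}, $|D(u\vee v)|\le\Lambda:=A\vee L_\mu$ in $W$. For $x\in W$, let $y$ be the first point of $\partial W$ on the segment from $x$ to $x_0$. Then
\[
u(x)\le(u\vee v)(y)+\Lambda|x-y|=a+A|y-x_0|+\Lambda|x-y|\le a+\Lambda|x-x_0|.\qedhere
\]
\end{proof}

\begin{lem}\label{lip}
Let $u^\ep$ be absolute subminimizers for $H^\ep$ in $U$ that satisfy the upper bound in \eqref{bound}. For each $m\in\R$, each point of $U$ has a neighborhood on which the functions $u^\ep\vee m$, for small $\ep$, have a common Lipschitz constant. Moreover,
\begin{equation}\label{relaxed}
\limsup_{\ep\to0,\ y\to x}u^\ep(y)=u^*(x)\qquad\text{for all }x\in U,
\end{equation}
and if $u^*>-\infty$ in $U$, then $u^*$ is locally Lipschitz.
\end{lem}

\begin{proof}
Let $\overline B(x,3r)\subset U$, and choose $M\ge m$ with $u^\ep\le M$ on this ball for small $\ep$. For $x_0\in B(x,r)$, apply Lemma~\ref{patch}(b) with
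\[
W=B(x_0,2r)\setminus\{x_0\},\qquad a=u^\ep(x_0)\vee m,\qquad A=(M-m)/(2r).
\]
It gives $u^\ep(y)\vee m\le (u^\ep(x_0)\vee m)+\Lambda|y-x_0|$ for all $y\in B(x,r)$. So $u^\ep\vee m$, and hence $u^*\vee m$, is $\Lambda$-Lipschitz on $B(x,r)$. The left side of \eqref{relaxed} is therefore at most $u^*(x)\vee m$ for every $m$, which proves \eqref{relaxed}. If $u^*(x)>-\infty$, take $m<u^*(x)$. Then $u^*\vee m>m$ near $x$, so $u^*=u^*\vee m$ there.
\end{proof}

\section{Homogenization of an energy bound}

For a function $f$ on $\Omega$ write $f^\ep(x)=f(\tau_{x/\ep}\omega)$. We use the ergodic theorem in its usual form for homogenization \cite[Theorem~7.2]{JKO}: if $f\in L^2(\Omega)$, then almost surely
\begin{equation}\label{erg}
f^\ep\rightharpoonup\E f\quad\text{weakly in }L^2_{\rm loc}(\R^n)\text{ as }\ep\to0.
\end{equation}
By Fubini's theorem, if $f\le0$ almost surely, then almost surely $f^\ep\le0$ a.e.\ for every $\ep$.

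\subsection{The effective Hamiltonian}
In the Hilbert space $L^2(\Omega;\R^n)$ consider the sets
\begin{align*}
\cG_p&=\{F:\ \E F=p,\text{ and a.s.\ }y\mapsto F(\tau_y\omega)\text{ is curl-free as a distribution}\},\\
\cK_\mu&=\{F:\ h(F(\omega),\omega)\le\mu\text{ a.s.}\}.
\end{align*}
Then $\cG_p=p+\cG_0$. The linear space $\cG_0$ is closed: if $F_j\to F$ in $L^2$, then by Fubini's theorem a subsequence of $y\mapsto F_j(\tau_y\omega)$ converges almost surely in $L^2_{\rm loc}$ to $y\mapsto F(\tau_y\omega)$. The set $\cK_\mu$ is convex, closed and bounded, hence weakly compact. Define
\begin{equation}\label{Hbar}
\bH(p)=\min\{\mu\in\R:\ \cK_\mu\cap\cG_p\neq\emptyset\}.
\end{equation}
This is finite because $p\in\cG_p$ and $h$ is bounded below. The minimum is attained because the sets $\cK_\mu\cap\cG_p$ are nested and weakly compact.

The set $\{\bH\le\mu\}$ is the image of $\cK_\mu\cap(\R^n+\cG_0)$ under $\E$, so it is compact and convex. Thus $\bH$ is coercive, lower semicontinuous and level-set convex. Adding a small constant vector to $F$ and using \eqref{cont} shows that $\bH$ is also upper semicontinuous. If $h$ is convex in $p$, taking convex combinations of fields shows that $\bH$ is convex.

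\subsection{From $\bH$ to $H^\ep$}

\begin{lem}\label{rec}
Almost surely the following holds, for all $\nu\in\R$ and all bounded open $W$. If $v$ is $C^1$ near $\overline W$ and $\max_{\overline W}\bH(Dv)<\nu$, then there are Lipschitz functions $v^\ep\to v$, uniformly on $\overline W$, with $H^\ep(Dv^\ep,x)\le\nu$ in $W$ for small $\ep$.
\end{lem}

\begin{proof}
For each $p\in\Q^n$ choose $F_p\in\cK_{\bH(p)}\cap\cG_p$. Almost surely, for all these $p$ and all $\ep$, the field $F_p^\ep$ is bounded and curl-free, and there are Lipschitz functions $w_p^\ep$ on $\R^n$ with
\[
F_p^\ep=p+Dw_p^\ep,\qquad w_p^\ep(0)=0,\qquad H^\ep(F_p^\ep,x)\le\bH(p).
\]
The gradients $Dw^\ep_p$ are bounded uniformly in $\ep$ by \eqref{coer}, and almost surely tend weakly to $0$ by \eqref{erg}. By the Arzel\`a--Ascoli theorem, $w_p^\ep\to0$ locally uniformly. Fix an $\omega$ for which all this holds.

Choose $\mu$ with $\max_{\overline W}\bH(Dv)<\mu<\nu$, and take $\eta$ from \eqref{cont}. The open sets $\{x:|Dv(x)-p|<\eta/2\}$, for $p\in\Q^n$ with $\bH(p)\le\mu$, cover $\overline W$. Take a finite subcover, indexed by $p_1,\dots,p_k$, and a smooth partition of unity $(\phi_i)$ on $\overline W$ subordinate to it. Put $v^\ep=v+\sum_i\phi_iw_{p_i}^\ep$. Then $v^\ep\to v$ uniformly, and in $W$
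\[
Dv^\ep=\sum_i\phi_iF_{p_i}^\ep+\sum_i\phi_i\,(Dv-p_i)+\sum_iw_{p_i}^\ep D\phi_i .
\]
The first sum lies in the convex set $\{H^\ep(\cdot,x)\le\mu\}$. The second has norm at most $\eta/2$, and the third tends to $0$ uniformly. Now apply \eqref{cont}.
\end{proof}

\subsection{From $H^\ep$ to $\bH$}

\begin{lem}\label{closed}
Almost surely the following holds, for all $\nu\in\R$ and all open $W$. If $z^\ep$ are locally Lipschitz, $H^\ep(Dz^\ep,x)\le\nu$ in $W$ for small $\ep$, and $z^*=\limsup_{\ep\to0}z^\ep$ is finite, then $\bH(Dz^*)\le\nu$ in $W$.
\end{lem}

\begin{proof}
It suffices to treat balls $W$. Then $z^\ep$ and $z^*$ are $L_\nu$-Lipschitz.

\smallskip
\noindent\emph{Claim.} If $\bH(p)>\mu$, there are $e\in\R^n$, $c<e\cdot p$, and an event of probability one on which $e\cdot Dz^*\le c$ for every ball $W$, every $\nu<\mu$ and every family $z^\ep$ as above.

\smallskip
The claim implies the lemma. Indeed, for each rational $\mu$, the open sets $\{q:e\cdot q>c\}$ that it provides cover $\{\bH>\mu\}$, so countably many of them do. On the intersection of the resulting countably many events, $\bH(Dz^*)\le\mu$ for every rational $\mu>\nu$. We prove the claim in three steps.

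\smallskip
\noindent\emph{Step 1: separation.} Enumerate $\Q^n$, and let $Q(\omega)=\{q\in\Q^n:h(q,\omega)<\mu\}$. Since $\nu<\mu$ and $h$ is continuous in $q$,
\begin{equation}\label{incl}
Dz^\ep(x)\in\overline{Q(\tau_{x/\ep}\omega)}\qquad\text{for a.e.\ }x\in W.
\end{equation}
If $\Prob[Q=\emptyset]>0$, apply \eqref{erg} to the indicator of this event. Almost surely, \eqref{incl} is then impossible on each ball once $\ep$ is small, so the claim holds vacuously with $e=0$ and $c=-1$.

Otherwise $\cK_\mu\ne\emptyset$, since it contains the map sending $\omega$ to the first element of $Q(\omega)$. By \eqref{Hbar}, the weakly compact convex set $\cK_\mu$ is disjoint from the closed affine space $\cG_p$. The Hahn--Banach theorem gives $b\in L^2(\Omega;\R^n)$ with
\begin{equation}\label{sep}
\sup_{F\in\cK_\mu}\E[b\cdot F]<\inf_{F\in p+\cG_0}\E[b\cdot F].
\end{equation}
The infimum is finite, so $b\perp\cG_0$ and the infimum equals $e\cdot p$, where $e:=\E b$. Put
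\[
\sigma(\omega)=\sup_{q\in Q(\omega)}b(\omega)\cdot q,\qquad c=\E\sigma .
\]
Here $\sigma\in L^2(\Omega)$, because $|\sigma|\le L_\mu|b|$ almost surely. For $\delta>0$, the first $q\in Q(\omega)$ with $b(\omega)\cdot q>\sigma(\omega)-\delta$ defines an element of $\cK_\mu$. So $c$ is at most the left side of \eqref{sep}, and $c<e\cdot p$.

\smallskip
\noindent\emph{Step 2: $b$ is divergence-free.} For $\psi\in C_c^\infty(\R^n)$ define the square-integrable variables
\[
f(\omega)=\int b(\tau_y\omega)\cdot D\psi(y)\,dy,\qquad
F(\omega)=\int f(\tau_{-y}\omega)\,D\psi(y)\,dy .
\]
Then $\E F=0$, and $x\mapsto F(\tau_x\omega)$ is the gradient of the convolution of $x\mapsto f(\tau_x\omega)$ with $\psi$. So $F\in\cG_0$, and since $\tau_y$ preserves $\Prob$ we get $0=\E[b\cdot F]=\E[f^2]$. Using a countable dense set of test functions $\psi$, we conclude that almost surely $\operatorname{div}b^\ep=0$ for $\ep=1$, and hence for all $\ep$.

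\smallskip
\noindent\emph{Step 3: the limit.} Fix $\omega$ such that $\operatorname{div}b^\ep=0$ and \eqref{erg} holds for $b$ and $\sigma$. By \eqref{incl}, $b^\ep\cdot Dz^\ep\le\sigma^\ep$ in $W$. So for $0\le\phi\in C_c^\infty(W)$,
\[
-\int z^\ep\,b^\ep\cdot D\phi=\int\phi\;b^\ep\cdot Dz^\ep\le\int\phi\,\sigma^\ep .
\]
If $z^\ep\to z$ uniformly along a subsequence, \eqref{erg} gives $-\int z\,e\cdot D\phi\le c\int\phi$. That is, $e\cdot Dz\le c$ in $W$.

Given $x\in W$, the Arzel\`a--Ascoli theorem provides such a limit $z$ with $z(x)=z^*(x)$. Since $z\le z^*$, for small $t>0$ we have
\[
z^*(x)-z^*(x-te)\le z(x)-z(x-te)\le ct .
\]
Hence $e\cdot Dz^*\le c$ wherever $z^*$ is differentiable.
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\Omega_0$ be an event of probability one on which Lemmas~\ref{rec} and~\ref{closed} hold, both for $h(p,\omega)$ and for $h(-p,\omega)$. By \eqref{Hbar}, the effective Hamiltonian of the latter is $\bH(-p)$. So the statement for superminimizers follows from the one for subminimizers by changing the sign of $u^\ep$.

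By Lemma~\ref{lip}, $u:=u^*$ is locally Lipschitz. Let $V\Subset U$, and let $v\in C(\overline V)$ be locally Lipschitz in $V$, with $v\le u$ in $V$, $v=u$ on $\partial V$, and $\bH(Dv)\le\mu$ in $V$. We must show that $\bH(Du)\le\mu$ in $V$.

Fix $\nu>\mu$ and $\delta>0$, and let $W=\{x\in V:u>v+\delta\}$. Then $W\Subset V$ and $u=v+\delta$ on $\partial W$. Mollifying $v+2\delta$ gives a function $\tilde v$, smooth near $\overline W$, with
\[
v+\delta<\tilde v<v+3\delta\quad\text{and}\quad\bH(D\tilde v)\le\mu\qquad\text{on }\overline W.
\]
The last inequality holds because $\{\bH\le\mu\}$ is closed and convex. Lemma~\ref{rec} gives $v^\ep\to\tilde v$, uniformly on $\overline W$, with $H^\ep(Dv^\ep,x)\le\nu$ for small $\ep$.

Since $u<\tilde v$ on the compact set $\partial W$, \eqref{relaxed} shows that $u^\ep\le v^\ep$ on $\partial W$ for small $\ep$. By Lemma~\ref{patch}(a),
\[
H^\ep\big(D(u^\ep\vee v^\ep),x\big)\le\nu\quad\text{in }W.
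\]
As $\limsup_{\ep\to0}(u^\ep\vee v^\ep)=u\vee\tilde v$, Lemma~\ref{closed} gives $\bH(D(u\vee\tilde v))\le\nu$ in $W$. In particular $\bH(Du)\le\nu$ on $\{u>v+3\delta\}$. Letting $\delta\downarrow0$ and $\nu\downarrow\mu$, we obtain $\bH(Du)\le\mu$ on $\{u>v\}$. On the rest of $V$ we have $u=v$, so $Du=Dv$ almost everywhere there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dir}]
Given $x_0\in\partial U$ and $\delta>0$, choose $A$ with $|g-g(x_0)|\le\delta+A|\cdot-x_0|$ on $\partial U$. Apply Lemma~\ref{patch}(b) with $W=U$ to $u^\ep$, and to $-u^\ep$ with the Hamiltonian $h(-p,\omega)$. This gives
\[
|u^\ep-g(x_0)|\le\delta+\Lambda|\cdot-x_0|\quad\text{on }\overline U,
\]
with $\Lambda$ independent of $\ep$. So the $u^\ep$ are uniformly bounded, and equicontinuous at each boundary point. The proof of Lemma~\ref{lip}, with $m\le u^\ep\le M$ for all $\ep$, shows that they are equicontinuous at each interior point. Hence the family is precompact in $C(\overline U)$. Theorem~\ref{main}, applied along a convergent sequence, shows that each limit point is an absolute minimizer for $\bH$.

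For the last assertion we use the following comparison theorem \cite[Theorem~2.1]{ACJS}. Let $G=G(p)$ be convex, with $G(0)=\min G=0$ and with $\{G=0\}$ bounded and of empty interior. If $U$ is bounded and $u_1,u_2\in C(\overline U)$ are an absolute subminimizer and an absolute superminimizer for $G$, then $u_1-u_2\le\max_{\partial U}(u_1-u_2)$ in $U$. (In \cite{ACJS} competitors need only be continuous on $\overline V$ and locally Lipschitz in $V$. By Lemma~\ref{patch}(a), this gives the same notion.)

Take $p_*\in\argmin\bH$ and $G(p)=\bH(p_*+p)-\bH(p_*)$. Subtracting $p_*\cdot x$ turns absolute minimizers for $\bH$ into absolute minimizers for $G$. So at most one has boundary values $g$, and the precompact family $(u^\ep)$ converges to it.
\end{proof}

\section{Two remarks on the statement}

\begin{remark}[$\bH$ is the effective Hamiltonian of \cite{AS}]\label{same}
In \cite{AS} the effective Hamiltonian at $p$ is defined as the almost sure value of
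\[
\inf_w\ \esssup_{y\in\R^n}H(p+Dw(y),y,\omega),
\]
where $w$ ranges over Lipschitz functions with $w(y)=o(|y|)$ at infinity. Lemma~\ref{closed}, applied to $z^\ep(x)=p\cdot x+\ep w(x/\ep)$, shows that this infimum is at least $\bH(p)$. Conversely, the construction of $w_p^\ep$ in Lemma~\ref{rec} works for any fixed $p\in\R^n$. Since $\ep w_p^1(\cdot/\ep)=w_p^\ep\to0$ locally uniformly, $w_p^1$ is admissible. So the infimum equals $\bH(p)$ almost surely.
\end{remark}

\begin{remark}[Condition \eqref{bound} cannot be omitted]\label{needed}
By compactness and Lemma~\ref{lip}, \eqref{bound} says exactly that the relaxed upper limit on the left of \eqref{relaxed} is finite everywhere. The constants $u^\ep=\pm1/\ep$ show that some finiteness is needed.

Finiteness of the pointwise limit alone is not enough, even for $H=|p|^2$ on the unit disc $U\subset\R^2$. The function $f_j(x)=x_1-j(jx_2-x_1)^2$ has no critical point, since $(j,1)\cdot Df_j=j$. Writing $\Delta_\infty u=Du\cdot D^2u\,Du$, we therefore have
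\[
\Delta_\infty e^{kf_j}=k^3e^{3kf_j}\big(k|Df_j|^4+\Delta_\infty f_j\big)>0\quad\text{on }\overline U
\]
for a large enough $k=k_j\ge1$. So $e^{k_jf_j}$ is infinity subharmonic, and such functions are absolute subminimizers for $|p|^2$ (see \cite{CEG} and \cite[Theorem~4.8]{ACJS}). But $f_j(0)=0$, and $f_j(x)\to-\infty$ for $x\ne0$. Thus $e^{k_jf_j}$ converges pointwise to the indicator of $\{0\}$, which is not even continuous.
\end{remark}

\end{document}
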